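# Sharp Limits on Sup-Norm Posterior Adaptation under Hierarchical Gaussian Priors

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how rich the hyperparameter of a Gaussian prior must be for the posterior to adapt to unknown Hölder smoothness in the supremum norm. The setting is the $d$-dimensional white noise model, and the covariance family and hyperprior are arbitrary. If the hyperparameter has metric entropy $D^\gamma$ at a resolution level with $D$ coefficients, where $\gamma<1$, then adaptation is impossible. Among such priors that adapt in $L^2$, the best sup-norm contraction exponent at smoothness $\beta$ is exactly $\beta/\{2\beta+(2-\gamma)d\}$. For mixtures of stationary Gaussian processes on the torus, with no restriction on the random spectrum, it is exactly $\beta/(2\beta+2d)$. Adaptation down to smoothness $\beta$ requires $n^{d/(2\beta+d)-o(1)}$ real hyperparameters, and this order suffices.

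## 1 Introduction

Gaussian processes are the most widely used priors for an unknown function. Their length scale, amplitude and regularity are rarely known, so these are given a hyperprior or estimated by marginal likelihood. For $L^2$-type losses the practice is well justified. The rescaled squared exponential prior of van der Vaart and van Zanten (2009) attains the minimax rate up to logarithms at every smoothness, and related results hold for series priors (Knapik et al., 2016) and Matérn priors (Fang and Bhadra, 2023).

The supremum norm is the loss relevant to confidence bands and to locating peaks, and much less is known about it. When the smoothness is given, suitably tuned priors contract at the minimax rate (Castillo, 2014; Yoo and Ghosal, 2016; Yang et al., 2017). When it is unknown, adaptation has been obtained with spike-and-slab priors (Hoffmann et al., 2015; Yoo et al., 2017) and tree priors (Castillo and Ročková, 2021). Results for Gaussian processes either replace the hyperprior by Lepski's method (Yoo and van der Vaart, 2017) or impose self-similarity-type conditions on the truth (Sniekers and van der Vaart, 2020). It has remained unclear whether some better covariance family or hyperprior could make a hierarchical Gaussian process adapt in the supremum norm.

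Several particular priors are known to fail. Arbel et al. (2013) show that a sieve prior is suboptimal for pointwise loss, and Hoffmann et al. (2015) note that their level-wise block prior is suboptimal in the supremum norm. The closest result is that of Castillo and Ročková (2021), who prove that a prior keeping all wavelet levels up to a random depth cannot adapt. The exponent $\beta/(2\beta+2)$ goes back to their example. Ročková and Rousseau (2024) show that certain hierarchical Gaussian priors are not spatially adaptive. The lower bounds of Giordano et al. (2022) and Agapiou and Wang (2024) concern a single Gaussian prior and other function classes.

Our results go beyond these in three ways. First, the lower bounds hold for whole classes of priors. The main one allows nonstationary covariances that do not commute, an arbitrary hyperprior, and dependence on the sample size. Second, we identify the resource that adaptation consumes. Some restriction is unavoidable, because a spike-and-slab prior is itself a mixture of Gaussians, and we show that the relevant quantity is the entropy of the hyperparameter at each resolution. Third, the resulting exponents are attained, so the whole trade-off is determined.

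The argument compares a few tall spikes with a smoother function that spreads slightly more energy over many coefficients. Random-sign alternatives of this kind are standard in minimax testing (Ingster and Suslina, 2003). A marginal likelihood of low entropy responds only to total energy. If the posterior smooths away the diffuse function, as $L^2$ optimality requires, it must smooth away the spikes too.

Section 2 treats general covariance families, and Section 3 treats stationary priors. Section 4 constructs priors that attain the bounds, and Section 5 summarizes. All proofs are in the Appendix.

## 2 General Hierarchical Model

We observe $Y=f_0+n^{-1/2}\xi$, where $\xi$ is Gaussian white noise on $L^2=L^2([0,1]^d)$. Write $\|\cdot\|$ for the $L^2$ norm. Constants $c,C$ may depend on $d$ and on smoothness indices, but not on $n$.

Let $\{\psi_{ji}:j\ge0,\ 1\le i\le D_j\}$ be the periodized Meyer wavelet basis, with the constant function included in level 0, so that $2^{jd}\le D_j\le2^{(j+1)d}$. Let $V_j$ be the span of level $j$, let $P_j$ be the projection onto it, and put $f_{ji}=\langle f,\psi_{ji}\rangle$. We use the standard bounds (Giné and Nickl, 2016, Chapter 4)
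$$
c\|P_jf\|_\infty\le2^{jd/2}\max_i|f_{ji}|\le C\|f\|_\infty .\tag{1}
$$
The Hölder–Zygmund ball of smoothness $\beta>0$ is
$$
\mathcal H(\beta)=\{f:|f_{ji}|\le2^{-j(\beta+d/2)}\text{ for all }j,i\}.
$$

**Definition.** For $r\in\{2,\infty\}$, the contraction exponent $e_r(\beta)$ of a sequence of posteriors is the supremum of those $e$ for which
$$
\sup_{f_0\in\mathcal H(\beta)}E_{f_0}\Pi\big(\|f-f_0\|_r>n^{-e}\mid Y\big)\to0 .
$$
The posterior *adapts in $L^r$* on a set of values of $\beta$ if $e_r(\beta)=\mu(\beta)$ on that set, where $\mu(\beta):=\beta/(2\beta+d)$.

The minimax lower bound gives $e_\infty\le e_2\le\mu$ for every prior. This notion of adaptation tolerates factors $n^{o(1)}$, so failure to adapt means a polynomial loss.

It is convenient to rescale, putting $w=\sqrt n f_0$, $g=\sqrt nf$ and $Z=\sqrt nY=w+\xi$. We write $\mathbb P_w$ for the joint law of $Z=w+\xi$ and a draw from the posterior given $Z$. Our first assumption is the following.

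**(A1)** The prior is $\theta\sim Q$ and $f\mid\theta\sim N(0,C_\theta)$, where the $C_\theta$, $\theta\in\Theta$, are trace-class covariance operators on $L^2$, measurable in $\theta$. The objects $\Theta$, $Q$ and $C_\theta$ may all depend on $n$.

Define the smoother $A_\theta=nC_\theta(I+nC_\theta)^{-1}$, which satisfies $0\le A_\theta\le I$. By conjugacy,
$$
g\mid\theta,Z\sim N(A_\theta Z,A_\theta),\qquad Q(d\theta\mid Z)\propto m_\theta(Z)\,Q(d\theta),\tag{2}
$$
where $m_\theta(Z)=\det(I-A_\theta)^{1/2}\exp(\langle Z,A_\theta Z\rangle/2)$ is the marginal likelihood. When $\Theta$ is countable we also consider the *empirical Bayes posterior*, in which $Q(\cdot\mid Z)$ is replaced by a point mass at a maximizer of $m_\theta(Z)$.

Let $N_j(\delta)$ be the $\delta$-covering number of $\Theta$ for the pseudometric $\|(A_\theta-A_{\theta'})P_j\|_{\rm op}$. The entropy at level $j$ is
$$
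\mathcal K_j=\Big(1+\int_0^1\sqrt{\log N_j(\delta)}\,d\delta\Big)^2 .
$$
For example, a mixture of $N$ Gaussians has $\mathcal K_j\le C(1+\log N)$.

**(A2)** For every $\epsilon>0$ and all large $n$, we have $\mathcal K_j\le n^\epsilon D_j^{\gamma}$ whenever $D_j\le n$. Here $\gamma\in[0,1]$ is fixed.

In the next three lemmas, (A1) holds and $j=j_n$ is a level with $D_j\to\infty$. We drop the index from $D,V,P,\mathcal K$ and put
$$
t_\theta=\operatorname{tr}(PA_\theta P)/D\in[0,1].
$$
This is the fraction of the level's degrees of freedom that the smoother uses. Call a sequence $w=w_n\in V$ *balanced* if
$$
\frac{\|w\|^2}{\mathcal K}\to\infty\qquad\text{and}\qquad\sup_\theta\left|\frac{\langle w,A_\theta w\rangle}{\|w\|^2}-t_\theta\right|\to0 .
$$
The first lemma shows that balanced vectors can be very sparse.

**Lemma 1.** *Let $K\le D$ be integers with $K/\mathcal K\to\infty$. There is a balanced sequence $\sigma\in V$ with $K$ wavelet coefficients equal to $\pm1$ and all others equal to zero.*

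The second shows that the marginal likelihood sees a balanced signal only through its energy.

**Lemma 2.** *Let $w$ be balanced. Then:*

*(i) $\log m_\theta(w+\xi)-\log m_\theta(\xi)=\{t_\theta+o_P(1)\}\|w\|^2/2$, uniformly in $\theta$;*

*(ii) $\langle w,g\rangle/\|w\|^2-t_\theta\to0$ in $\mathbb P_w$-probability.*

The third transfers information about the hyperparameter from one truth to another.

**Lemma 3.** *(i) If $\|P(g-x)\|^2/D\to0$ in $\mathbb P_w$-probability for a nonrandom sequence $x$, then $t_\theta\to0$ in $\mathbb P_w$-probability.*

*(ii) Let $u$ and $v$ be balanced, with $\|v\|^2\ge2\|u\|^2$. If $t_\theta\to0$ in $\mathbb P_v$-probability, then $t_\theta\to0$ in $\mathbb P_u$-probability.*

For priors that do not depend on $n$, a different route is available. It needs no Gaussian structure.

**Lemma 4.** *Let $\Pi$ be any prior on $L^2$ that does not depend on $n$, and suppose $\mathbb P_0(\|g\|^2>n^\tau)\to0$ for some $\tau>0$. Let $P$ be a projection of rank $D$, with $n^\tau/D\to0$, and let $u=Pu$ satisfy $\|u\|^2/D\to0$. Then $\|Pg\|^2/D\to0$ in $\mathbb P_u$-probability along even $n$.*

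For $\beta'>\beta$, define
$$
\rho_\gamma(\beta,\beta')=\frac{\beta}{\min\{2\beta'+d,\ 2\beta+(2-\gamma)d\}} .
$$
This is strictly less than $\mu(\beta)$ when $\gamma<1$.

**Theorem 1.** *Assume (A1) and (A2) with $\gamma<1$. Suppose that $e_2(\beta')=\mu(\beta')$ for some $\beta'>\beta$, and that one of the following holds:*

*(a) $\beta'<\beta+(1-\gamma)d/2$;*

*(b) the prior does not depend on $n$.*

*Then $e_\infty(\beta)\le\rho_\gamma(\beta,\beta')$. More precisely, for every $e>\rho_\gamma(\beta,\beta')$ there are $f_n\in\mathcal H(\beta)$ such that*
$$
E_{f_n}\Pi\big(\|f-f_n\|_\infty\le n^{-e}\mid Y\big)\to0,\tag{3}
$$
*where in case (b) the limit is along even $n$. Assumption (A2) is needed only at levels with $D_j\ge n^{d/(2\beta'+d)}$. In case (a) the result also holds for the empirical Bayes posterior.*

**Corollary 1.** *Assume (A1) and (A2) with $\gamma<1$.*

*(i) The posterior does not adapt in $L^\infty$ on any interval of positive length. If the prior does not depend on $n$, it does not adapt in $L^\infty$ on any two-point set.*

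*(ii) If the posterior adapts in $L^2$ on $(\beta,\ \beta+(1-\gamma)d/2)$, then $e_\infty(\beta)\le\beta/\{2\beta+(2-\gamma)d\}$.*

**Corollary 2.** *Assume (A1). Suppose that $\Theta\subset[-n^L,n^L]^q$ and $\|C_\theta-C_{\theta'}\|_{\rm op}\le n^L|\theta-\theta'|_\infty$ for a fixed $L$, where $q=q_n\ge1$. Then $\mathcal K_j\le Cq\log n$ for all $j$. If $q\le n^\kappa$ with $\kappa<d/(2\beta+d)$, the posterior does not adapt in $L^\infty$ on $[\beta,\beta+\epsilon]$ for any $\epsilon>0$.*

### 2.1 Interpretations and Implications

The operator norm of a covariance is at most the supremum of its kernel. Corollary 2 therefore covers every kernel family, periodic or not, whose parameter range and Lipschitz constant are polynomial in $n$. The parameters may describe anisotropy, local length scales or a warping of the inputs. If there are $n^{o(1)}$ of them, then $\gamma=0$. For Lipschitz-type smoothness on the line ($\beta=d=1$), an $L^2$-adaptive prior of this kind cannot improve polynomially on $n^{-1/4}$, whereas the minimax rate is about $n^{-1/3}$.

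A bounded parameter range is not essential. One may first restrict $Q$ to any set whose posterior probability tends to one uniformly over $\mathcal H(\beta)$, and often even this is unnecessary. The kernel $\exp(-\lambda^2|x-y|^2)$ is $\sqrt d$-Lipschitz in $\lambda$, and $\|C_\lambda\|_{\rm op}\le(\sqrt\pi/\lambda)^d$. Hence $N_j(\delta)\le C(n/\delta)^2$ over all of $\lambda\in(0,\infty)$, and Corollary 1 applies with $\gamma=0$ to every hyperprior on $\lambda$.

The obstruction is not a shortage of good smoothers. A single bandwidth chosen by Lepski's method adapts in the supremum norm. What fails is choosing among the smoothers by marginal likelihood.

## 3 Stationary Model

A hyperprior on the entire spectrum of a stationary process may have entropy of order $D_j$, and Theorem 1 then says nothing. Symmetry takes the place of entropy in this case. Consider the real trigonometric basis, consisting of $1$ and the functions $\sqrt2\cos(2\pi k\cdot x)$ and $\sqrt2\sin(2\pi k\cdot x)$, with one $k$ from each pair $\pm k\in\mathbb Z^d\setminus\{0\}$.

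**(A3)** The prior, which may depend on $n$, is invariant under changing the signs of finitely many coefficients in this basis.

A centered stationary Gaussian process on the torus has independent centered normal coefficients. Thus (A3) holds for every mixture of such processes.

**Theorem 2.** *Assume (A3). Suppose that $e_2(\beta')=\mu(\beta')$ for some $\beta'>\beta$, and that either (a) $\beta'<\beta+d/2$, or (b) the prior does not depend on $n$. Then (3) holds for every $e>\rho_0(\beta,\beta')$ and suitable $f_n\in\mathcal H(\beta)$, along even $n$ in case (b). Consequently, both parts of Corollary 1 hold with $\gamma=0$.*

### 3.1 Interpretations and Implications

A hyperparameter for the spectrum is learned from the magnitudes of the observed Fourier coefficients. A spike differs from a smoother, diffuse function only in the alignment of their signs. So even a fully nonparametric prior on the spectrum does no better, in worst-case exponent, than a single well-designed hyperparameter per level. Gaussianity plays no role here. The theorem also covers trigonometric series priors with independent symmetric coefficients, including heavy-tailed and spike-and-slab ones.

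## 4 Block Model

We now show that the bounds are attained. The priors interpolate between the coefficient-wise and level-wise spike-and-slab priors of Hoffmann et al. (2015), in the spirit of block thresholding (Cai, 1999).

Partition each level of a basis into blocks. Independently, a block $B$ at level $j$ is *active* with prior odds $2^{-8jd}$. Coefficients in active blocks are independent $N(0,1)$, and all others are zero. We use two partitions.

- **Wavelet prior $\Pi_\gamma$, for $\gamma\in[0,1]$.** Level $j$ is split into $\lceil D_j^\gamma\rceil$ nonempty blocks, each of size at most $2D_j^{1-\gamma}$.
- **Stationary prior $\Pi_{\rm st}$.** Level $j\ge1$ is a single block containing all trigonometric basis functions with $2^{j-1}<|k|_\infty\le2^j$. Level 0 is the block with $|k|_\infty\le1$.

Almost surely only finitely many blocks are active, and neither prior depends on $n$ or $\beta$. Taking $\theta$ to be the set of active blocks gives (A1). For $\Pi_\gamma$, the operator $A_\theta P_j$ takes at most $2^{\lceil D_j^\gamma\rceil}$ values, so (A2) holds. The prior $\Pi_{\rm st}$ is a mixture of stationary Gaussian processes.

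Write $w_B$ for the projection of $w$ onto block $B$.

**Lemma 5.** *For either prior, the following hold with $\mathbb P_w$-probability tending to one, uniformly in $w\in L^2$:*

*(i) every active block satisfies $\|w_B\|^2>|B|$;*

*(ii) every inactive block at a level with $2^{jd}\le n$ satisfies $\|w_B\|^2<72|B|\log n$.*

**Theorem 3.** *Let $\beta>0$. Uniformly over $\mathcal H(\beta)$, the posterior under $\Pi_\gamma$ contracts at rate*
$$
Cn^{-\mu(\beta)}\sqrt{\log n}\ \text{ in }L^2,\qquad Cn^{-\beta/\{2\beta+(2-\gamma)d\}}(\log n)^d\ \text{ in }L^\infty .
$$
*The same holds for $\Pi_{\rm st}$ with $\gamma=0$.*

### 4.1 Interpretations and Implications

Combining Theorems 1–3 gives the exact answer. Among priors that satisfy (A1) and (A2) and adapt in $L^2$ on $(0,\infty)$,
$$
\max e_\infty(\beta)=\frac{\beta}{2\beta+(2-\gamma)d},
$$
and a single prior attains the maximum for all $\beta$. Among $L^2$-adaptive stationary mixtures the maximum is $\beta/(2\beta+2d)$. In particular, the class defined by (A1) and (A2) contains a sup-norm adaptive prior if and only if $\gamma=1$.

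The threshold in Corollary 2 is also sharp. Delete from $\Pi_1$ all levels with $2^j>n^{1/(2\beta+d)}$. The resulting prior has $O(n^{d/(2\beta+d)})$ binary hyperparameters and meets the Lipschitz condition of that corollary. Blocks are independent a posteriori, so the deletion leaves the other levels unchanged. On $\mathcal H(\beta'')$ with $\beta''\ge\beta$, it adds an error of at most $Cn^{-\beta''/(2\beta+d)}\le Cn^{-\mu(\beta'')}$. This prior therefore adapts in $L^\infty$ on $[\beta,\infty)$.

## 5 Summary

Hierarchical Gaussian priors cannot adapt in the supremum norm unless their hyperparameter carries nearly one bit per coefficient at the relevant resolution. We have found the exact price of every smaller entropy budget. We have also shown that stationary priors on the torus pay the full price, however flexible their spectrum is. The results concern the white noise model and, in Section 2, conditionally centered priors. They identify polynomial exponents but not the optimal logarithmic factors.

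## Appendix: Proofs

We use three standard probabilistic facts.

**(F1)** If $M$ is a $K\times K$ matrix with $\|M\|_{\rm op}\le1$ and $\varepsilon$ is a vector of independent random signs, then
$$
P(|\varepsilon^TM\varepsilon-\operatorname{tr}M|>K\delta)\le2e^{-cK\delta^2},\qquad 0<\delta\le1 .
$$
This is the Hanson–Wright inequality (Rudelson and Vershynin, 2013). The mean of $K$ numbers sampled without replacement from a population in $[0,1]$ deviates from the population mean by more than $\delta$ with probability at most $2e^{-2K\delta^2}$ (Hoeffding, 1963).

**(F2)** Dudley's inequality states that a separable centered Gaussian process satisfies $E\sup|X_\theta-X_{\theta_0}|\le C\int_0^\infty\sqrt{\log N(\delta)}\,d\delta$, where $N$ is the covering number in its canonical pseudometric (Giné and Nickl, 2016, Chapter 2). Below, suprema of random quantities over $\theta$ are $Q$-essential suprema, so by Fubini's theorem the choice of version is immaterial. In the empirical Bayes case they are suprema over the countable set $\Theta$.

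**(F3)** If $X\sim N(x,I_k)$ and $t<1/2$, then $Ee^{t\|X\|^2}=(1-2t)^{-k/2}\exp\{t\|x\|^2/(1-2t)\}$.

**Proof of Lemma 1.** Put $\delta=(\mathcal K/K)^{1/8}\to0$. Since $N_j$ is nonincreasing,
$$
\log N_j(\delta)\le\mathcal K/\delta^2=K\delta^6 .
$$
Choose the support of $\sigma$ uniformly among the $K$-subsets of level $j$, and choose its signs independently. For fixed $\theta$, apply the first part of (F1) given the support, and the second part to the diagonal of $PA_\theta P$. This gives
$$
P\big(|\langle\sigma,A_\theta\sigma\rangle/K-t_\theta|>2\delta\big)\le4e^{-cK\delta^2}.
$$
We have $K\delta^2\ge K^{3/4}\to\infty$ and $\delta^6=o(\delta^2)$. By a union bound, for large $n$ some $\sigma$ has deviation at most $2\delta$ at every point of a $\delta$-net. Both $\langle\sigma,A_\theta\sigma\rangle/K$ and $t_\theta$ are 1-Lipschitz for the pseudometric defining $N_j$. The deviation is therefore at most $4\delta$ for all $\theta$. ∎

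**Proof of Lemma 2.** Since $w=Pw$, the canonical pseudometric of the process $\langle A_\theta w,\xi\rangle$ is at most $\|w\|\,\|(A_\theta-A_{\theta'})P\|_{\rm op}\le\|w\|$. By (F2),
$$
\sup_\theta|\langle A_\theta w,\xi\rangle|=O_P(\|w\|\sqrt{\mathcal K})=o_P(\|w\|^2).
$$
The left side of (i) equals $\langle w,A_\theta w\rangle/2+\langle A_\theta w,\xi\rangle$, which proves (i).

By (2), given $(\theta,Z)$ the variable $\langle w,g\rangle$ is normal with mean $\langle w,A_\theta w\rangle+\langle A_\theta w,\xi\rangle$ and variance at most $\|w\|^2$. Since $\|w\|\to\infty$, part (ii) follows. ∎

**Proof of Lemma 3.** (i) Fix $b>0$ and condition on $(\theta,Z)$ with $t_\theta>b$. Let $G\sim N(0,PA_\theta P)$. Then $\|G\|^2$ has mean greater than $bD$ and variance at most $2D$. Shifting a centered Gaussian cannot increase the probability of a centered ball (Anderson, 1955). By Chebyshev's inequality, the conditional probability that $\|P(g-x)\|^2\le bD/2$ is therefore at most $8/(b^2D)$. For large $n$ it follows that
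$$
\mathbb P_w(t_\theta>b)\le2\,\mathbb P_w\big(\|P(g-x)\|^2>bD/2\big)\to0 .
$$

(ii) Use the same noise $\xi$ under both truths, and put $\Delta=(\|v\|^2-\|u\|^2)/2\ge\|v\|^2/4$. By Lemma 2(i),
$$
\log m_\theta(v+\xi)-\log m_\theta(u+\xi)=\Delta(t_\theta+r_\theta),\qquad\sup_\theta|r_\theta|=o_P(1).\tag{4}
$$
Fix $b>0$, and let $R=\{t_\theta>2b\}$ and $S=\{t_\theta\le b\}$. On the event $\sup|r_\theta|\le b/2$, the quantity in (4) exceeds $3b\Delta/2$ on $R$ and is at most $3b\Delta/2$ on $S$. Integrating over $R$ and $S$ gives
$$
Q(R\mid u+\xi)\,Q(S\mid v+\xi)\le Q(R\mid v+\xi)\,Q(S\mid u+\xi).
$$
By hypothesis $Q(S\mid v+\xi)\to1$ and $Q(R\mid v+\xi)\to0$ in probability. Hence $Q(R\mid u+\xi)\to0$ in probability.

For the empirical Bayes posterior, let $\hat\theta_u$ and $\hat\theta_v$ be the two maximizers. By their optimality, (4) is no larger at $\hat\theta_u$ than at $\hat\theta_v$. On the same event, it is thus impossible that $\hat\theta_u\in R$ and $\hat\theta_v\in S$. The conclusion follows as before. ∎

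**Proof of Lemma 4.** Write $\xi=(\xi'+\xi'')/\sqrt2$ with independent white noises $\xi'$ and $\xi''$. The likelihood at $Z=u+\xi$ factors as $e^{\langle g,u\rangle}L'(g)L''(g)$, where
$$
L'(g)=\exp\big(\langle g,\xi'\rangle/\sqrt2-\|g\|^2/4\big)
$$
and $L''$ is defined likewise from $\xi''$. Since the prior does not depend on $n$, the measure $\Pi'\propto L'\,\Pi$ is the posterior at sample size $n/2$ when $f_0=0$. Thus $\Pi'(G)\ge1/2$ with probability tending to one, where $G=\{\|g\|^2\le2n^\tau\}$.

Let $\bar g$ be the mean of $\Pi'(\cdot\mid G)$. It is independent of $\xi''$ and satisfies $\|\bar g\|^2\le2n^\tau$. By Jensen's inequality, with probability tending to one,
$$
\int e^{\langle g,u\rangle}L''\,d\Pi'\ge\tfrac12\exp\big(\langle\bar g,u\rangle+\langle\bar g,\xi''\rangle/\sqrt2-n^\tau/2\big)=e^{-o_P(D)}.\tag{5}
$$

Fix $b\in(0,1]$. The event $F=\{\|P\xi''\|^2\le(1+b/4)D\}$ has probability tending to one. Take $g$ with $\ell:=\|Pg\|^2>bD$, and put $t=b/16$. A change of measure, Markov's inequality and (F3) give
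$$
\begin{aligned}
E[1_FL''(g)]&=P\big(\|P\xi''+Pg/\sqrt2\|^2\le(1+b/4)D\big)\\
&\le\exp\{tD(b/4+t)-t\ell(1-2t)/2\}\le e^{-b\ell/128}.
\end{aligned}
$$
Also $\langle g,u\rangle\le\|u\|\sqrt\ell\le b\ell/256$ for large $n$, uniformly over such $g$. Hence
$$
E\Big[1_F\int_{\|Pg\|^2>bD}e^{\langle g,u\rangle}L''\,d\Pi'\Big]\le e^{-b^2D/256}.
$$
Markov's inequality and (5) complete the proof. ∎

**Proof of Theorem 1.** Choose $a$ with
$$
\frac1{\min\{2\beta'+d,\ 2\beta+(2-\gamma)d\}}<a<\min\Big\{\frac e\beta,\ \frac1{2\beta+d}\Big\},\tag{6}
$$
and choose $\tau$ with $d/(2\beta'+d)<\tau<ad$. Since $e_2(\beta')=\mu(\beta')$,
$$
\sup_{w\in\sqrt n\,\mathcal H(\beta')}\mathbb P_w\big(\|g-w\|^2>n^\tau\big)\to0 .\tag{7}
$$
Let $2^j\le n^a<2^{j+1}$. Then $D\asymp n^{ad}$, so $n^\tau=o(D)$ and $n^{d/(2\beta'+d)}\le D\le n$ for large $n$.

Choose $\gamma'\in(\gamma,1)$ so close to $\gamma$ that $a\{2\beta+(2-\gamma')d\}>1$ and, in case (a), $\beta'<\beta+(1-\gamma')d/2$. Put $K=\lceil D^{\gamma'}\rceil$. By (A2), $K/\mathcal K\to\infty$. Let $\sigma$ be given by Lemma 1, and define
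$$
u=s\sigma,\qquad s=\sqrt n\,2^{-j(\beta+d/2)}.
$$
Then $f_n:=u/\sqrt n$ lies in $\mathcal H(\beta)$. By (6), $s\to\infty$, so $u$ is balanced. We claim that $t_\theta\to0$ in $\mathbb P_u$-probability.

*Case (a).* Apply Lemma 1 with $D$ in place of $K$ to obtain $\sigma'$, and put $v=\sqrt n\,2^{-j(\beta'+d/2)}\sigma'$. Then $v/\sqrt n\in\mathcal H(\beta')$, and
$$
\|v\|^2/\|u\|^2\asymp2^{j\{(1-\gamma')d-2(\beta'-\beta)\}}\to\infty .
$$
In particular $v$ is balanced. By (7) and Lemma 3(i), $t_\theta\to0$ under $\mathbb P_v$. Lemma 3(ii) gives the claim.

*Case (b).* We have $\|u\|^2/D\asymp n\,2^{-j\{2\beta+(2-\gamma')d\}}\to0$. By (7) with $w=0$, Lemma 4 applies. Lemma 3(i) with $x=0$ gives the claim along even $n$.

In both cases Lemma 2(ii) now shows that $\langle u,g\rangle/\|u\|^2\to0$ in $\mathbb P_u$-probability. When $\langle u,g\rangle\le\|u\|^2/2$, some coefficient in the support of $u$ satisfies $|g_{ji}-u_{ji}|\ge s/2$. By (1) and (6), for large $n$ this implies
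$$
\|f-f_n\|_\infty\ge c\,2^{jd/2}s/\sqrt n=c\,2^{-j\beta}>n^{-e}.\qquad∎
$$

**Proof of Corollary 1.** If $e_\infty(\beta')=\mu(\beta')$, then $e_2(\beta')=\mu(\beta')$. For (i), apply Theorem 1 to two points $\beta<\beta'$ of the given set, chosen close together in the case of an interval. For (ii), let $\beta'$ increase to $\beta+(1-\gamma)d/2$. ∎

**Proof of Corollary 2.** We have
$$
A_\theta-A_{\theta'}=(I+nC_{\theta'})^{-1}\,n(C_\theta-C_{\theta'})\,(I+nC_\theta)^{-1},
$$
so $\|A_\theta-A_{\theta'}\|_{\rm op}\le n^{L+1}|\theta-\theta'|_\infty$. Therefore $\log N_j(\delta)\le q\log(Cn^{2L+1}/\delta)$, and $\mathcal K_j\le Cq\log n$.

Choose $\gamma<1$ with $\kappa<\gamma d/(2\beta+d)$. Then choose $\beta'\in(\beta,\beta+\epsilon)$ so close to $\beta$ that $\kappa<\gamma d/(2\beta'+d)$ and $\beta'<\beta+(1-\gamma)d/2$. Assumption (A2) holds at all levels with $D_j\ge n^{d/(2\beta'+d)}$, and Theorem 1(a) rules out adaptation at both $\beta$ and $\beta'$. ∎

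The remaining proofs use three facts about trigonometric polynomials. Degree is measured by $|k|_\infty$, and $S_N$ denotes the Fourier projection onto degree at most $N$.

**(T1)** A polynomial of degree at most $N$ with supremum norm at most $c_\beta N^{-\beta}$ lies in $\mathcal H(\beta)$. This follows from (1), because Meyer wavelets at level $j\ge1$ contain only frequencies with $|k|_\infty\ge2^j/3$.

**(T2)** The $L^1$ norm of $\sum_{k\in\{1,\dots,N\}^d}e^{2\pi ik\cdot x}$ and the $L^\infty$ operator norm of $S_N$ are at most $C\log^d(2N)$. Truncating the wavelet series gives a polynomial of degree at most $N$ within $CN^{-\beta}$ of any $f_0\in\mathcal H(\beta)$, uniformly. Hence $\|f_0-S_Nf_0\|\le CN^{-\beta}$ and $\|f_0-S_Nf_0\|_\infty\le CN^{-\beta}\log^d(2N)$.

**(T3)** Consider a sum of $D$ distinct basis functions of degree at most $n$, with independent coefficients that are random signs or centered normals of variance at most 2. Its supremum norm is at most $C\sqrt{D\log n}$ with probability at least $1-1/n$. Indeed, by Bernstein's inequality for polynomials the supremum is at most twice the maximum over a grid of $(Cn)^d$ points, and each value is sub-Gaussian with variance proxy $4D$.

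**Proof of Theorem 2.** Choose $a$ and $\tau$ as in (6) and (7), with $\gamma=0$. Put $N=\lfloor n^a\rfloor$, $\Lambda=\{1,\dots,N\}^d$ and $D=N^d$. For $k\in\Lambda$ let $\phi_k=\sqrt2\cos(2\pi k\cdot x)$. Let $P$ project onto the span of the $\phi_k$, and let $Z_k$ and $g_k$ denote the corresponding coefficients. Define
$$
u=h\sum_{k\in\Lambda}\phi_k,\qquad h=c_0\sqrt n\,N^{-\beta-d}.
$$
By (T1), $f_n:=u/\sqrt n\in\mathcal H(\beta)$ if $c_0$ is small. By (6), $h\to0$ and $\|u\|^2=h^2D\to\infty$.

By (A3), the posterior has two properties.

1. The posterior law of $(|g_k|)_{k\in\Lambda}$ depends on $Z$ only through $W=\big((|Z_k|)_{k\in\Lambda},\,(I-P)Z\big)$.
2. Given $Z$ and $(|g_k|)_{k\in\Lambda}$, the $g_k$, $k\in\Lambda$, are independent with means $|g_k|\tanh(|g_k|Z_k)$.

We first show that $\|Pg\|^2/D\to0$ in $\mathbb P_u$-probability. In case (b) this is Lemma 4. In case (a), by (T3) there are signs for which $v=h\sum\pm\phi_k$ satisfies
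$$
\|v/\sqrt n\|_\infty\le CN^{-\beta-d/2}\sqrt{\log n}=o(N^{-\beta'}).
$$
Thus $v/\sqrt n\in\mathcal H(\beta')$ for large $n$, by (T1). From (7) and $\|v\|^2=o(D)$ we get $\|Pg\|^2/D\to0$ under $\mathbb P_v$. The statistic $W$ has the same law under $u$ as under $v$. By property 1, so does $\|Pg\|$.

Now work under $\mathbb P_u$, and condition on $\mathcal G=\sigma\big(W,(|g_k|)_{k\in\Lambda}\big)$. By property 1, the signs of the $Z_k$ are conditionally independent, with means $\tanh(h|Z_k|)$. By property 2, the $g_k$ are then conditionally independent, and
$$
0\le E(g_k\mid\mathcal G)=|g_k|\tanh(|g_k||Z_k|)\tanh(h|Z_k|)\le h|g_k||Z_k| .
$$
Since $\|PZ\|^2=O_P(D)$, we obtain
$$
0\le E(\langle u,g\rangle\mid\mathcal G)\le h^2\|Pg\|\,\|PZ\|=o_P(\|u\|^2),
$$
$$
\operatorname{Var}(\langle u,g\rangle\mid\mathcal G)\le h^2\|Pg\|^2=o_P(\|u\|^2).
$$
Hence $\langle u,g\rangle\le\|u\|^2/2$ with probability tending to one. On that event, Hölder's inequality, (T2) and (6) give, for large $n$,
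$$
\|f-f_n\|_\infty\ge\frac{\|u\|^2}{2\sqrt n\,\|u\|_1}\ge\frac{cN^{-\beta}}{\log^d(2N)}>n^{-e}.
$$
The last assertion of the theorem follows as in the proof of Corollary 1. ∎

**Proof of Lemma 5.** Put $r=n/(n+1)$. A block $B$ at level $j$ is active with posterior odds
$$
O_B=2^{-8jd}(1+n)^{-|B|/2}\exp\big(r\|Z_B\|^2/2\big).
$$
If $\|w_B\|^2\le|B|$, then (F3) gives, for large $n$,
$$
\mathbb P_w(B\text{ active})\le EO_B^{1/4}\le2^{-2jd}\big\{(1+n)^{-1/8}(4/3)^{1/2}e^{1/6}\big\}^{|B|}\le2^{1-2jd}n^{-1/8}.
$$
Level $j$ has at most $C2^{jd}$ blocks, so these probabilities sum to $O(n^{-1/8})$. This proves (i).

If $2^{jd}\le n$ and $\|w_B\|^2\ge72|B|\log n$, then $r\ge1/2$ and (F3) give
$$
\mathbb P_w(B\text{ inactive})\le EO_B^{-1}\le n^{8+|B|}e^{-\|w_B\|^2/6}\le n^{-3}.
$$
There are $O(n)$ such blocks, which proves (ii). ∎

**Proof of Theorem 3.** Work on the event of Lemma 5. For $f_0\in\mathcal H(\beta)$, every block at level $j$ satisfies
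$$
\|w_B\|^2\le C|B|\,n\,2^{-j(2\beta+d)} .
$$
This holds by definition for wavelets, and by (T2) for the trigonometric blocks. Thus active blocks occur only at levels $j\le J$, where $2^J\asymp n^{1/(2\beta+d)}$.

On an active block the posterior is $N(rZ_B,rI)$. We may therefore write
$$
g_B-w_B=-w_B/(n+1)+X_B,\qquad X=r\xi+\sqrt r\,\zeta,
$$
where $\zeta$ is an independent white noise. The coordinates of $X$ are independent centered normals with variance at most 2. With probability tending to one, all those at levels $j\le J$ are bounded by $C\sqrt{\log n}$.

*The $L^2$ bound.* Active blocks contribute at most $C2^{Jd}\log n$ to $\|g-w\|^2$. By Lemma 5(ii), so do the inactive blocks at levels $j\le J$. The higher levels contribute at most $C\sum_{j>J}n2^{-2j\beta}\le C2^{Jd}$. Dividing by $n$ gives the stated rate.

*The $L^\infty$ bound for $\Pi_\gamma$.* By (1), active coefficients contribute at most $C2^{Jd/2}\sqrt{\log n/n}$ to $\|f-f_0\|_\infty$. An inactive coefficient at level $j$ satisfies
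$$
|w_{ji}|\le\min\big\{\sqrt n\,2^{-j(\beta+d/2)},\ C2^{j(1-\gamma)d/2}\sqrt{\log n}\big\}.
$$
For $2^{jd}\le n$ the second bound is Lemma 5(ii), and for larger $j$ it is implied by the first. By (1), the inactive coefficients contribute at most
$$
C\sum_j\min\big\{2^{-j\beta},\ 2^{j(2-\gamma)d/2}\sqrt{\log n/n}\big\}\le C(\log n/n)^{\beta/\{2\beta+(2-\gamma)d\}}.
$$

*The $L^\infty$ bound for $\Pi_{\rm st}$.* By (T2) and (T3), the active blocks again contribute at most $C2^{Jd/2}\sqrt{\log n/n}$, with probability tending to one. Let $2^{j_0}\asymp n^{1/(2\beta+2d)}$. By Lemma 5(ii) and the Cauchy–Schwarz inequality, an inactive block at level $j\le j_0$ contributes at most $C2^{jd}\sqrt{\log n/n}$. By (T2), one at level $j>j_0$ contributes at most $C(j+1)^d2^{-j\beta}$. The total is at most $Cn^{-\beta/(2\beta+2d)}(\log n)^d$. ∎
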